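\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\ninf}[1]{\|#1\|_{L^\infty(\Omega)}}
\renewcommand{\paragraph}[1]{\textbf{#1.}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{An integral criterion for blow-up and collapsing rings in a Keller--Segel system with nonlinear signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

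\begin{abstract}
\noindent
We ask how fast a nondecreasing function $f$ has to grow for solutions of
\begin{align}\tag{$\star$}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),\\
0=\Delta v-\mu(t)+f(u),\quad \mu(t)\defs\frac1{|\Omega|}\int_\Omega f(u(\cdot,t)),
\end{cases}
\end{align}
to blow up under Neumann conditions in a ball $\Omega\subset\R^n$, $n\ge3$.\\[5pt]
For radially nonincreasing data the answer is an integral test.
If $\int^\infty f^{-n/2}<\infty$, finite-time blow-up occurs at every mass level.
If the integral diverges and $\xi^{-2/n}f(\xi)$ increases slowly, all such solutions are global and bounded.
For $f(\xi)\sim\xi^{2/n}(\ln\xi)^\gamma$ the threshold is therefore $\gamma=\frac2n$.\\[5pt]
Without monotonicity the test fails: ring-shaped data of any mass blow up in finite time for every $\gamma>0$,
and even for $f(\xi)\sim\xi^{2/n}(\ln\ln\xi)^\gamma$ with $\gamma>2-\frac2n$.\\[5pt]
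\textbf{AMS Classification (2020):} 35B44 (primary); 35B33, 35K65, 92C17 (secondary)
\end{abstract}

\section{Introduction}
Cells which attract one another by means of a chemical need not secrete it in proportion to their number, since production may saturate in crowded regions.
Adding this effect to the model of Keller and Segel (\cite{KS}), in the parabolic--elliptic form of J\"ager and Luckhaus (\cite{JL}), leads to
\begin{align}\label{P}\tag{P}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & \text{in }\Omega\times(0,T),\\
0=\Delta v-\mu(t)+f(u),\quad \mu(t)\defs\frac1{|\Omega|}\int_\Omega f(u(\cdot,t)), & \text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0, & \text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0, & \text{in }\Omega,
\end{cases}
\end{align}
where $\Omega\defs B_R(0)\subset\R^n$.

For $f(\xi)=\xi$, radial solutions can blow up in the plane if the mass exceeds $8\pi$, and in higher dimensions at any mass (\cite{JL,Nagai}).
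Sufficiently strong saturation removes this possibility.
Liu and Tao (\cite{LT}) obtained boundedness in the fully parabolic system for $f(\xi)=\xi^p$ with $p<\frac2n$.
Winkler (\cite{W18}) showed that in \eqref{P} solutions are bounded if $p<\frac2n$, while for $p>\frac2n$ radially nonincreasing data of any mass can blow up in finite time.
Versions with nonlinear diffusion and logistic sources have followed; see \cite{Tanaka} and the references there.

These results do not decide what happens between the two ranges of powers.
Already the case $p=\frac2n$ is recorded as open in \cite{HK}.
The planar theory suggests that the mass should be decisive there, although Cao and Fuest (\cite{CF}) have found critical one-dimensional quasilinear systems without a critical mass.
We study the more precise question of where, among general functions $f$, the dividing line lies.
For $n\ge3$ it turns out to lie strictly above $\xi^{2/n}$ for monotone data, and its position depends on the shape of the data.

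\paragraph{Main results}
Throughout, $n\ge3$ and $f\in C^2([0,\infty))$ is nonnegative and nondecreasing.
We call $u_0\in C^2(\ol\Omega)$ \emph{admissible} if it is positive, radially symmetric and satisfies $\partial_\nu u_0=0$ on $\partial\Omega$.
The range between the powers is described by the hypothesis
\begin{align}\label{H}\tag{H}
f(\xi)=\xi^{2/n}L^2(\xi)\ \text{ for }\xi\ge\xi_0,\qquad L>0,\quad L'\ge0,\quad\lim_{\xi\to\infty}\xi L'(\xi)=0,
\end{align}
with some $\xi_0\ge2$. Our first two theorems form a dichotomy.

\begin{theorem}\label{th:bdd}
Suppose that \eqref{H} holds and that
\begin{align}\label{div}
\int^\infty f^{-n/2}(\xi)\dd\xi=\infty .
\end{align}
Then for every admissible, radially nonincreasing $u_0$ the solution of \eqref{P} is global, and $\sup_{t>0}\ninf{u(\cdot,t)}<\infty$.
\end{theorem}

\begin{theorem}\label{th:bu}
Suppose that $\int^\infty f^{-n/2}(\xi)\dd\xi<\infty$.
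For each $m>0$ there is $r_1\in(0,R)$ such that the solution of \eqref{P} blows up in finite time whenever $u_0$ is admissible and radially nonincreasing with
\[
\int_\Omega u_0=m\quad\text{and}\quad\int_{B_{r_1}(0)}u_0\ge\frac m2 .
\]
\end{theorem}

Monotonicity in Theorem~\ref{th:bdd} is not a technical restriction. A population arranged in a thin shell collapses under much weaker production.

\begin{theorem}\label{th:ring}
Suppose that \eqref{H} holds and that $g(N)\defs L(\ure^N)^{\frac n{n-1}}$ satisfies
\begin{align}\label{g}
g'(N)\to0,\quad g''(N)\to0\quad\text{and}\quad\frac{g(N)}{\ln N}\to\infty\qquad\text{as }N\to\infty .
\end{align}
Then for each $m>0$ there is an admissible $u_0$ with $\int_\Omega u_0=m$ for which the solution of \eqref{P} blows up in finite time.
\end{theorem}

\begin{remark}
Let $f(\xi)=\xi^{2/n}(\ln\xi)^\gamma$ for large $\xi$, with $\gamma\ge0$.
Radially nonincreasing data can lead to blow-up if and only if $\gamma>\frac2n$, whereas suitable radial data do so for every $\gamma>0$.
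For $f(\xi)=\xi^{2/n}(\ln\ln\xi)^\gamma$, Theorem~\ref{th:bdd} applies for all $\gamma\ge0$ and Theorem~\ref{th:ring} for all $\gamma>2-\frac2n$.
We do not know whether this last exponent is optimal.
Theorem~\ref{th:bdd} is false for $n=2$, as $f(\xi)=\xi$ shows.
\end{remark}

The integral in \eqref{div} is explained by the following estimate, which holds whether or not the solution blows up.
The profile $f^{-1}(C|x|^{-2})$ has infinite mass near the origin precisely when \eqref{div} holds.

\begin{prop}\label{pr:profile}
Suppose that \eqref{H} holds and that $u_0$ is admissible and radially nonincreasing.
Then there is $C>0$ such that $f(u(x,t))\le C|x|^{-2}$ for all $x\in\Omega\setminus\{0\}$ and all $t$ in the maximal interval of existence.
\end{prop}

For linear production, bounds of this form are known under additional assumptions on the data (\cite{SW}).

\paragraph{Plan of the paper}
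The mass accumulation function $w$ of \cite{JL} solves a scalar equation which contains the nonlocal term $\int_0^sf(w_s)$.
We follow the strategy by which Fuest (\cite{F20}) handled the nonlocal term caused by a logistic source:
radial monotonicity gives a pointwise bound for $w_s$, this bound controls the integral, and one is left with an ODI for a moment with weight $(s_1-s)^\beta$.
That weight goes back to \cite{W19}, and monotonicity was used for \eqref{P} in \cite{W18}.

The bound $w_s\le C/s$ of \cite{F20} is too weak for Theorem~\ref{th:bdd} by a factor which is unbounded whenever $L$ is.
In Section~\ref{s:bdd} we sharpen it by a maximum principle for the outer integral $\int_s^{R^n}w_s^2$.
The moment is then applied to a small power of the mass deficit, in the spirit of Moser's estimates for supersolutions (\cite{Moser}).
It shows that a collapsing solution has to leave a definite amount of mass behind at each dyadic scale, and under \eqref{div} these amounts are not summable.
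In Section~\ref{s:bu} the same moment, applied to $w$ itself, gives Theorem~\ref{th:bu}.

Section~\ref{s:ring} relies on a pointwise bound for $w_s$ from \emph{below}, obtained from an auxiliary function of the type introduced in \cite{FM}.
Collapsing rings are known for linear production (\cite{HMV,CGMN}). Those works suggested the shape of our data, but their constructions are not used.

\section{Preliminaries}
The first lemma is standard.
Existence follows from a fixed point argument (\cite{CW,W18}).
The last assertion follows from the maximum principle for the linear homogeneous equation solved by $u_r$; see \cite[Lemma~2.2]{W18} and \cite[Lemma~3.7]{F20}.

\begin{lemma}\label{l:loc}
For admissible $u_0$ there are $\tmax\in(0,\infty]$ and a classical solution $(u,v)$ of \eqref{P}, unique if $\int_\Omega v=0$, with
$u\in C^0(\ol\Omega\times[0,\tmax))\cap C^{2,1}(\ol\Omega\times(0,\tmax))$.
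The function $u$ is positive and radially symmetric, its mass is constant, and $\limsup_{t\nearrow\tmax}\ninf{u(\cdot,t)}=\infty$ if $\tmax<\infty$.
If $u_0$ is radially nonincreasing, so is $u(\cdot,t)$ for each $t\in(0,\tmax)$.
\end{lemma}

We abbreviate $\kappa\defs\frac2n\in(0,1)$, $a(s)\defs n^2s^{2-\kappa}$ and $M\defs\frac1{|B_1(0)|}\int_\Omega u_0$. For $s\in[0,R^n]$ we put
\[
U(s,t)\defs u(s^{1/n},t),\quad w(s,t)\defs\int_0^sU(\sigma,t)\dd\sigma,\quad S(s,t)\defs\int_0^sf(U(\sigma,t))\dd\sigma,\quad H\defs S-\mu(t)s .
\]

\begin{lemma}\label{l:w}
We have $w(0,\cdot)=0$, $w(R^n,\cdot)=M$, $H(R^n,\cdot)=0$ and
\begin{align}\label{w}
w_t=aw_{ss}+Hw_s\quad\text{in }(0,R^n)\times(0,\tmax).
\end{align}
If $u_0$ is radially nonincreasing, then also
\begin{align}\label{mon}
w_s=U\le\frac ws\le\frac Ms\quad\text{and}\quad S\ge sf(U).
\end{align}
\end{lemma}
\begin{proof}
With $s=r^n$, the second equation in \eqref{P} gives $nr^{n-1}v_r=-H$.
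The first gives $w_t=nr^{n-1}(u_r-uv_r)$, and $nr^{n-1}u_r=aU_s$.
Finally, \eqref{mon} holds because $U$ and $f(U)$ are nonincreasing in $s$.
\end{proof}

The functions $w_s$, $sw_{ss}$ and $w_t$ are bounded on compact subintervals of $(0,\tmax)$. This justifies the differentiations and integrations by parts below.

\begin{lemma}\label{l:eta}
Let $s_1>0$ and $\eta(s)\defs(1-\frac s{s_1})^2$. If $\chi\in C^1([0,s_1])$ is nondecreasing with $\chi(0)=0$, then
\[
\frac{s_1^\kappa}{24}\,\chi\Big(\frac{s_1}2\Big)\le\int_0^{s_1}s^{\kappa-1}\eta\chi\dd s\le\frac{s_1^\kappa}\kappa\int_0^{s_1}\eta\chi_s\dd s .
\]
\end{lemma}
\begin{proof}
For the left inequality use $s^{\kappa-1}\ge s_1^{\kappa-1}$ and $\int_{s_1/2}^{s_1}\eta=\frac{s_1}{24}$.
For the right one use Fubini's theorem and $\int_s^{s_1}\sigma^{\kappa-1}\eta(\sigma)\dd\sigma\le\kappa^{-1}s_1^\kappa\eta(s)$.
\end{proof}

Whenever \eqref{H} is assumed, we write
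\[
\frac{\xi f'(\xi)}{f(\xi)}=\kappa(1+\delta(\xi)),\qquad\delta(\xi)\defs\frac{n\xi L'(\xi)}{L(\xi)} .
\]
Since $\delta(\xi)\to0$, we may enlarge $\xi_0$ so that $0\le\delta\le\frac14$ on $[\xi_0,\infty)$. As $\frac54\kappa<1$, this implies
\begin{align}\label{f}
\frac\xi kf(k)\le f(\xi)\le\Big(\frac\xi k\Big)^\kappa f(k)\quad\text{for }\xi_0\le\xi\le k .
\end{align}
Moreover, $L(\xi)\le C\ln\xi$ for $\xi\ge\xi_0$, and $0\le\mu(t)\le\mu_1$ with a constant $\mu_1$ depending only on $f$, $n$, $R$ and $M$.

\section{A divergent integral rules out monotone blow-up}\label{s:bdd}
In this section \eqref{H} holds and $u_0$ is admissible and radially nonincreasing.

\subsection{A pointwise bound for $w_s$}
We begin by constructing the comparison profile. Let $c_n\defs\frac{3\sqrt2}{16}n\sqrt{1-2^{-\kappa}}$.

\begin{lemma}\label{l:K}
There are $\Lambda\ge2M$ and $k_0\ge\max\{4\xi_0,\ninf{u_0},2\Lambda R^{-n}\}$ such that $K\defs\Lambda^\kappa L^2(k_0)$ and $\delta_0\defs\sup_{\xi\ge k_0}\delta(\xi)$ satisfy
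\begin{align}\label{K}
2n^2+4\delta_0K<c_n\sqrt K .
\end{align}
\end{lemma}
\begin{proof}
Fix $\Lambda\ge 2M$ with $c_n\Lambda^{1/n}L(\xi_0)\ge8n^2$. Then $2n^2\le\frac14c_n\sqrt K$ for every $k_0\ge\xi_0$.
In addition, $\delta_0\sqrt K\le n\Lambda^{1/n}\sup_{\xi\ge k_0}\xi L'(\xi)$, and this is at most $\frac{c_n}{16}$ for large $k_0$.
\end{proof}

Let $s_0\defs\Lambda/k_0<R^n$, so that $f(k_0)=Ks_0^{-\kappa}$. We define a continuous decreasing function $\ol U$ on $(0,\infty)$ by
\[
f(\ol U(s))=Ks^{-\kappa}\ \text{ for }s\le s_0,\qquad\ol U(s)=\frac\Lambda s\ \text{ for }s\ge s_0,
\]
and set $P(s)\defs s\ol U(s)$ and $\ol J(s)\defs\int_s^\infty\ol U^2$. On $(0,s_0)$ we have
\begin{align}\label{Pslow}
\frac{sP'}P=\frac{\delta(\ol U)}{1+\delta(\ol U)}\in[0,\delta_0].
\end{align}
An integration by parts gives $\ol J-s\ol U^2=\int_s^{s_0}2PP'\sigma^{-1}\dd\sigma\in[0,2\delta_0\ol J]$. Since $\delta_0\le\frac14$, it follows that
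\begin{align}\label{Jbar}
0\le\ol J-s\ol U^2\le4\delta_0s\ol U^2\le s\ol U^2\quad\text{and}\quad\ol J''\le\frac{2\ol U^2}s\qquad\text{in }(0,s_0).
\end{align}
By \eqref{Pslow}, $P(s)\ge\Lambda(s/s_0)^{1/4}$ on $(0,s_0)$, so that $\ol J(s)\ge P^2(s)/s\to\infty$ as $s\searrow0$.

\begin{lemma}\label{l:J}
The function $J(s,t)\defs\int_s^{R^n}U^2(\sigma,t)\dd\sigma$ satisfies $J<\ol J$ in $(0,R^n]\times[0,\tmax)$.
\end{lemma}
\begin{proof}
By \eqref{w}, $U_t=(aU_s+HU)_s$, and both $aU_s+HU$ and $H$ vanish at $R^n$. Integrating by parts, we find
\begin{align}\label{J}
J_t=aJ_{ss}-HU^2-2\int_s^{R^n}aU_s^2+\int_s^{R^n}(f(U)-\mu)U^2 .
\end{align}
The claim holds for $s\ge s_0$ by \eqref{mon}, and then for $t=0$ because $u_0\le k_0$.
On each compact time interval it also holds near $s=0$.
If it fails, there are thus a first time $t>0$ and a point $s\in(0,s_0)$ at which
\[
J=\ol J,\qquad k\defs U(s,t)=\ol U(s),\qquad J_{ss}\le\ol J''\qquad\text{and}\qquad J_t\ge0 .
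\]
Inserting $H\ge s(f(k)-\mu)$ from \eqref{mon} into \eqref{J}, we obtain
\[
0\le a\ol J''+(f(k)-\mu)(\ol J-sk^2)-X,\qquad X\defs\int_s^{R^n}\Big(2aU_s^2+(f(k)-f(U))U^2\Big).
\]
By \eqref{Jbar}, $\mu\ge0$ and $f(k)=Ks^{-\kappa}$, the first two terms add up to at most $(2n^2+4\delta_0K)s^{1-\kappa}k^2$.

We estimate $X$ by the device of Modica and Mortola (\cite{MM}).
On $[s,R^n]$ the function $U$ decreases from $k$ to a value not exceeding $MR^{-n}\le\frac k4$, and $a\ge a(s)$ there.
Young's inequality and a substitution therefore give
\[
X\ge2\sqrt{2a(s)}\int_s^{R^n}\sqrt{f(k)-f(U)}\,U|U_s|\ge2\sqrt{2a(s)}\int_{k/4}^{k/2}\sqrt{f(k)-f(\xi)}\,\xi\dd\xi\ge c_n\sqrt K\,s^{1-\kappa}k^2 ,
\]
where the last step uses $f(\frac k2)\le2^{-\kappa}f(k)$. This contradicts \eqref{K}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:profile}]
For $s\le s_0$, monotonicity, Lemma~\ref{l:J} and \eqref{Jbar} yield $\frac s2U^2(s,t)\le J(\frac s2,t)\le s\ol U^2(\frac s2)$.
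Hence $f(U(s,t))\le\sqrt2f(\ol U(\frac s2))\le4Ks^{-\kappa}$ by \eqref{f}.
For $s\ge s_0$ we have $U\le k_0$ by \eqref{mon}. As $s^\kappa=|x|^2$, the assertion follows.
\end{proof}

Because $\kappa<1$, this bound can be integrated. There is $K_1>0$ such that
\begin{align}\label{S}
S(s,t)\le K_1s^{1-\kappa}\quad\text{for all }s\in(0,R^n)\text{ and }t\in[0,\tmax).
\end{align}

\subsection{The function $\psi$}
The next lemma says that diffusion holds back part of the outermost layer of mass, provided that the drift in this layer is strong on only a limited range of scales.

\begin{lemma}\label{l:leak}
For each $\Gamma>0$ there is $c_*=c_*(n,K_1,\Gamma)\in(0,1)$ with the following property.
Let $s_1\in(0,R^n)$, $t_1\in(0,\tmax)$ and $0<d\le A$ be such that $w(s_1,0)\le A-d$ and $w(s_1,\cdot)<A$ on $[0,t_1]$.
Suppose that for each $t\in(0,t_1)$ the set
\[
E(t)\defs\Big\{s\in(0,s_1):\ w(s,t)>A-d\ \text{ and }\ S(s,t)>\tfrac{n^2}2s^{1-\kappa}\Big\}
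\]
satisfies $\int_{E(t)}\frac{\dd s}s\le\Gamma$. Then $w(\frac{s_1}2,t_1)\le A-c_*d$.
\end{lemma}
\begin{proof}
Let $C\defs2n^2+K_1^2\Gamma n^{-2}$, $\theta\defs\frac n{48C}<\frac12$ and $G(z)\defs(1-(1-z)_+^3)^\theta$ for $z>0$.
Then $G$ belongs to $C^2((0,\infty))$, is nondecreasing, equals $1$ on $[1,\infty)$ and satisfies $G(z)\le(3z)^\theta$.
Since $G^{1/\theta}$ is concave and $G\le1$,
\[
G''\le-\frac{1-\theta}\theta\,\frac{G'^2}G\le-\frac{G'^2}{2\theta}.
\]
The function $\chi\defs1-G(\frac{A-w}d)$ on $[0,s_1]\times[0,t_1]$ is nondecreasing in $s$.
It vanishes where $w\le A-d$, in particular for $s=0$ and for $t=0$. By \eqref{w} and $H\le S$,
\[
\chi_t\le a\chi_{ss}-\frac a{2\theta}\chi_s^2+S\chi_s .
\]
With $\eta$ as in Lemma~\ref{l:eta}, let $\psi(t)\defs\int_0^{s_1}s^{\kappa-1}\eta\chi\dd s$. An integration by parts shows that
\[
\psi'\le-n^2\int_0^{s_1}\eta\chi_s+n^2\int_0^{s_1}s|\eta'|\chi_s-\frac{n^2}{2\theta}\int_0^{s_1}s\eta\chi_s^2+\int_0^{s_1}s^{\kappa-1}S\eta\chi_s .
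\]
By Young's inequality and $\eta'^2=4s_1^{-2}\eta$, the second term is at most $\frac{n^2}{4\theta}\int s\eta\chi_s^2+2n^2\theta$.
By \eqref{S} and Young's inequality, the last term is at most
\[
\frac{n^2}2\int_0^{s_1}\eta\chi_s+K_1\int_{E(t)}\eta\chi_s\le\frac{n^2}2\int_0^{s_1}\eta\chi_s+\frac{n^2}{4\theta}\int_0^{s_1}s\eta\chi_s^2+\frac{\theta K_1^2\Gamma}{n^2}.
\]
Lemma~\ref{l:eta} now gives $\psi'\le-ns_1^{-\kappa}\psi+\theta C$.
Since $\psi(0)=0$, we obtain $\psi(t_1)\le\theta Cs_1^\kappa/n=s_1^\kappa/48$.
Again by Lemma~\ref{l:eta}, $\chi(\frac{s_1}2,t_1)\le\frac12$. The claim follows with $c_*\defs\frac13\,2^{-1/\theta}$.
\end{proof}

\subsection{Conclusion. Proof of Theorem~\ref{th:bdd}}
We fix constants in the following order. Choose $c_0\in(0,\frac14]$ and $\Gamma_0\ge2$ with
\begin{align}\label{c0}
\frac{(4c_0)^\kappa K}{1-\kappa}\le\frac{n^2}4\quad\text{and}\quad K_1\Big(\frac2{\Gamma_0}\Big)^{1-\kappa}\le\frac{n^2}4 .
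\end{align}
Let $c_*$ be given by Lemma~\ref{l:leak} for $\Gamma\defs\ln\Gamma_0$, and put $\eps\defs\frac12c_0c_*$ and $N\defs\lceil\frac1\eps\rceil$.
By \eqref{Pslow}, $sP'/P\to0$ as $s\searrow0$. Hence there is $s_*\in(0,s_0)$ such that
\begin{align}\label{sstar}
4c_0\ol U(s)\ge\xi_0,\qquad P(\tfrac s2)\ge(1-\eps)P(s),\qquad P(2^{-N}s)\ge\tfrac12P(s)\qquad\text{for }s\le s_* .
\end{align}
Finally, for $j\ge0$ let $\sigma_j\defs2^{-j}s_*$, $P_j\defs P(\sigma_j)$ and
\[
A_0\defs2M+2s_*\ninf{u_0},\qquad A_{j+1}\defs A_j-\eps\min\{P_j,A_j\}.
\]

\begin{lemma}\label{l:dyadic}
We have $w(\sigma_j,t)<A_j$ for all $j\ge0$ and $t\in[0,\tmax)$.
\end{lemma}
\begin{proof}
Since $A_j\ge(1-\eps)^jA_0$ and $\eps<\frac12$, we have $w(\sigma_j,0)\le\frac12A_j$ for all $j$.
For the same reason, on each compact time interval the claim holds for all large $j$. It always holds for $j=0$.
If it fails, let $t_1>0$ be the first time at which it does, and let $j\ge0$ be minimal with $w(\sigma_{j+1},t_1)=A_{j+1}$. On $[0,t_1]$ we then have
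\[
w(\sigma_j,\cdot)<A_j\qquad\text{and}\qquad w(\sigma_i,\cdot)\le A_i\ \text{ for all }i .
\]
We check the assumptions of Lemma~\ref{l:leak} for $s_1\defs\sigma_j$, $A\defs A_j$ and $d\defs c_0\min\{P_j,A_j\}\le\frac A4$. Only the condition on $E(t)$ needs an argument.

First, $A_{j+N}\le A-d$. Otherwise $A_i\ge\frac A2$ and, by \eqref{sstar}, $P_i\ge\frac12P_j$ for $j\le i\le j+N$.
Each of these $N$ steps would then lower $A_i$ by at least $\frac{\eps d}{2c_0}\ge2\eps d$, which is impossible.

Now fix $t\in(0,t_1)$ with $E(t)\ne\emptyset$, and let $\sigma<\sigma_j$ be the point with $w(\sigma,t)=A-d$.
By the preceding step, $\sigma\ge2^{-N}\sigma_j$. For $s\in[2\sigma,\sigma_j]$, monotonicity of $U$ and \eqref{sstar} give
\[
U(s,t)\le\frac{w(s,t)-w(\sigma,t)}{s-\sigma}\le\frac{2d}s\le\frac{2c_0P_j}s\le4c_0\ol U(s).
\]
Thus $f(U(s,t))\le(4c_0)^\kappa Ks^{-\kappa}$ by \eqref{f}. Together with \eqref{S} and \eqref{c0}, this shows that
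\[
S(s,t)\le K_1(2\sigma)^{1-\kappa}+\frac{n^2}4s^{1-\kappa}\le\frac{n^2}2s^{1-\kappa}\quad\text{if }\Gamma_0\sigma\le s\le\sigma_j .
\]
Hence $E(t)\subset(\sigma,\Gamma_0\sigma)$.
Lemma~\ref{l:leak} yields $w(\sigma_{j+1},t_1)\le A_j-2\eps\min\{P_j,A_j\}<A_{j+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bdd}]
As $P$ is nondecreasing, the layer cake formula and \eqref{div} give
\[
\ln2\sum_{j\ge0}P_j\ge\int_0^{s_*}\ol U\dd s\ge\int_{\ol U(s_*)}^\infty\Big(\frac K{f(\xi)}\Big)^{n/2}\dd\xi=\infty .
\]
All $A_j$ are positive, so $A_j\le P_j$ for some $j$.
Then $A_{j+1}=(1-\eps)A_j\le P_{j+1}$ by \eqref{sstar}, and inductively $A_i$ decays geometrically.
By Lemma~\ref{l:dyadic} there are $\alpha\in(0,1)$ and $C>0$ with $w\le Cs^\alpha$, so that $U\le Cs^{\alpha-1}$ by \eqref{mon}.
Since $L$ grows at most logarithmically, there are $\beta,C_1>0$ such that
\[
S\le C_1s^{1-\kappa+\beta}\quad\text{in }(0,R^n)\times(0,\tmax).
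\]
Let
\[
\ol w(s)\defs C_2\int_0^s\exp\Big(-\frac{C_1\sigma^\beta}{n^2\beta}\Big)\dd\sigma ,
\]
with $C_2$ so large that $\ol w'\ge\ninf{u_0}$ on $[0,R^n]$.
Then $a\ol w''+H\ol w'\le0$, and $w\le\ol w$ on the parabolic boundary.
By \eqref{w}, for no $\tau>0$ can $w-\ol w-\tau t$ attain a positive maximum on $[0,R^n]\times[0,T]$ with $T<\tmax$.
Hence $w\le\ol w$, and $\ninf{u(\cdot,t)}=w_s(0,t)\le C_2$. Lemma~\ref{l:loc} completes the proof.
\end{proof}

\section{A convergent integral allows for blow-up}\label{s:bu}
Hypothesis \eqref{H} is not needed here. We use \eqref{mon} to bound the nonlocal term from below.

\begin{lemma}\label{l:H}
If $u_0$ is admissible and radially nonincreasing, and $f_0\defs f(2MR^{-n})$, then $H\ge\frac s2(f(U)-f_0)$ for $s\le\frac{R^n}2$.
\end{lemma}
\begin{proof}
Splitting $\int_0^{R^n}f(U)$ at $s$ and $\frac{R^n}2$ and using \eqref{mon}, we get $\mu R^n\le S+(\frac{R^n}2-s)f(U)+\frac{R^n}2f_0$. Thus
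\[
H\ge\Big(1-\frac s{R^n}\Big)S-s\Big(\frac12-\frac s{R^n}\Big)f(U)-\frac s2f_0 ,
\]
and it remains to insert $S\ge sf(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bu}]
By dominated convergence,
\[
\Theta(s_1)\defs\int_0^\infty\min\Big\{s_1,\Big(\frac{6n^2}{f(\xi)}\Big)^{n/2}\Big\}\dd\xi\to0\quad\text{as }s_1\searrow0 .
\]
Fix $s_1\le\frac{R^n}2$ with $s_1^\kappa f_0\le2n^2$ and $\Theta(s_1)<\frac M{72n}$, and let $r_1\defs(\frac{s_1}2)^{1/n}$.
With $\eta$ as in Lemma~\ref{l:eta}, put $\phi(t)\defs\int_0^{s_1}s^{\kappa-1}\eta w\dd s$.
Since $\eta'\le0$, we have $\int s\eta w_{ss}\ge-\int\eta U$. Hence \eqref{w} and Lemma~\ref{l:H} give
\[
\phi'\ge\int_0^{s_1}\eta U\Big(\frac{s^\kappa f(U)}2-2n^2\Big)\ge n^2\int_0^{s_1}\eta U-3n^2\int_{\{s<s_1:\ s^\kappa f(U)<6n^2\}}U .
\]
On the last set, $U(s,t)$ is at most the measure of $\{\xi>0:s^\kappa f(\xi)<6n^2\}$.
By Fubini's theorem, the last integral is therefore at most $\Theta(s_1)$. Lemma~\ref{l:eta} now yields
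\[
\phi'\ge2ns_1^{-\kappa}\phi-3n^2\Theta(s_1)\qquad\text{and}\qquad2ns_1^{-\kappa}\phi(0)\ge\frac{nM}{24}>3n^2\Theta(s_1).
\]
If the solution were global, $\phi$ would grow exponentially, contrary to $\phi\le Ms_1^\kappa/\kappa$.
\end{proof}

\section{Rings collapse under weaker production}\label{s:ring}
We now assume \eqref{H} and \eqref{g}, fix $m>0$ and thereby $M$, and no longer require $u_0$ to be monotone. We write
\[
\omega\defs\frac wM,\qquad D\defs s\partial_s,\qquad q\defs D\omega=\frac{sU}M,\qquad Q\defs s^{\kappa-1}S,\qquad B\defs s^{\kappa-1}H\le Q .
\]
Then \eqref{w} and the definition of $H$ give
\begin{align}\label{om}
s^\kappa\omega_t=n^2(Dq-q)+Bq\qquad\text{and}\qquad DB=\kappa B+s^\kappa f(U)-Q .
\end{align}
Our goal is a lower bound for $q$ which keeps most of the mass in a shell of relative width about $1/\lambda$, with $\lambda$ as defined next.

\subsection{Parameters and initial data}
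Let $E\defs32n^2$, $A\defs100nE$ and $c_1\defs2n+\mu_1R^2$. For small $s>0$ define
\[
\lambda(s)\defs\Big(\frac{M^\kappa}E\Big)^{\frac1{2-\kappa}}g\Big(\ln\frac1s\Big)\qquad\text{and}\qquad\vartheta(s)\defs\ure^{-\frac{\lambda(s)}{2A}} .
\]
The function $\lambda$ is nonincreasing, and $\lambda(s)=o(\ln\frac1s)$ as $s\searrow0$.

\begin{lemma}\label{l:s0}
There is $s_0\in(0,R^n)$ with $s_0^\kappa\le\ure^{-8}$ such that for all $s\in(0,s_0]$
\begin{gather}
\lambda\ge A,\qquad\tfrac{3n}{32}\lambda\ge c_1+1,\qquad|D\lambda|,\,|D^2\lambda|\le\tfrac1{4n^2},\qquad\tfrac{M\vartheta}s\ge\xi_0,\label{a}\\
10E\lambda^2\vartheta^\kappa\le\tfrac14,\qquad72nE\lambda\vartheta\le(\ln s^\kappa)^{-2},\label{b}\\
\tfrac12E\lambda^{2-\kappa}\nu^\kappa\le s^\kappa f\big(\tfrac{M\nu}s\big)\le2E\lambda^{2-\kappa}\nu^\kappa\quad\text{for all }\nu\in[\vartheta,\lambda].\label{c}
\end{gather}
\end{lemma}
\begin{proof}
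For small $s$, \eqref{a} and \eqref{b} follow from \eqref{g}. The second inequality in \eqref{b} uses $\lambda/\ln\ln\frac1s\to\infty$.
With $N\defs\ln\frac1s$, and because $L^2(\ure^N)=g^{2-\kappa}(N)$,
\[
s^\kappa f\Big(\frac{M\nu}s\Big)=E\lambda^{2-\kappa}\nu^\kappa\Big(\frac{g(N+\ln(M\nu))}{g(N)}\Big)^{2-\kappa}.
\]
For $\nu\in[\vartheta,\lambda]$ we have $|\ln(M\nu)|\le Cg(N)=o(N)$. Since $g'\to0$, the quotient tends to $1$ uniformly in $\nu$.
\end{proof}

For a parameter $b\in[\frac12,\frac34]$, $s\le s_0$ and $\omega\in(0,b)$ we set
\[
h\defs\omega\Big(1-\frac\omega b\Big),\qquad y\defs\lambda(s)+A\ln h,\qquad\Phi\defs h\max\Big\{\frac34,y\Big\},
\]
and we extend $\Phi$ continuously by $0$ for $\omega\ge b$. We record that
\begin{align}\label{h}
\tfrac12\min\{\omega,b-\omega\}\le h\le\omega,\qquad y\le\lambda,\qquad\text{and}\qquad y\ge\tfrac\lambda2\ \text{ if }h\ge\vartheta .
\end{align}
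We shall use the two moments
\[
I(t)\defs\kappa\int_0^{R^n}s^{\kappa-1}(1-\omega)\dd s\qquad\text{and}\qquad\rho(t)\defs\kappa\int_0^{R^n}s^{\kappa-1}(1-4\omega)_+^3\dd s ,
\]
which satisfy $0<\rho\le I$.

\begin{lemma}\label{l:data}
There is an admissible $u_0$ of mass $m$ such that $(1+c_1)I(0)<\frac14s_0^\kappa$ and such that, with $b=\frac34$, we have $q>\Phi$ on $(0,s_0]$ at $t=0$.
\end{lemma}
\begin{proof}
Let $s_*<\frac{s_0}2$ be small, $\lambda_*\defs\lambda(s_*)$, and let $k>2\lambda_*$ be an integer.
Let $\eps>0$ be small, in particular such that $\eps s_*\le\frac12\ure^{-\lambda_*}$ and $\eps R^n<\frac18$.
We can choose an admissible $u_0$ of mass $m$ with
\[
\omega(s,0)=\eps s+\frac78\Big(\frac s{s_*}\Big)^k\ \text{ for }s\le s_*\qquad\text{and}\qquad U(s,0)=M\eps\ \text{ for }s\ge2s_* .
\]
Then $I(0)=\int s^\kappa\omega_s\le(2s_*)^\kappa+\eps R^{n+2}$, which is as small as required for small $s_*$ and $\eps$.

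If $\omega<\frac34$, then $s<s_*$, $\omega\le s/s_*$ and $q\ge\omega>\frac34h$.
Moreover, $\lambda(s)\le\lambda_*+\ln\frac{s_*}s$ by \eqref{a}, so that $y\le\lambda+\ln\omega\le\lambda_*$.
If $y>\frac34$, then $\omega>\ure^{-\lambda}\ge\ure^{-\lambda_*}s/s_*\ge2\eps s$, and hence $q\ge\frac k2\omega>\lambda_*\omega\ge hy$.
\end{proof}

\begin{lemma}\label{l:mom}
In $(0,\tmax)$ we have $I'\le c_1$.
Moreover, $\rho'(t)\le-1$ whenever $\omega(s_0,t)\ge\frac12$ and $q\ge\Phi$ holds on $(0,s_0]$ at time $t$ for some $b\in[\frac12,\frac34]$.
\end{lemma}
\begin{proof}
Let $G\in C^2([0,1])$ be nonincreasing with $G(0)=1$ and $G(1)=0$.
By \eqref{w}, $H\ge-\mu_1s$ and an integration by parts, whose boundary term is nonpositive,
\[
\frac{\mathrm d}{\mathrm dt}\,\kappa\int_0^{R^n}s^{\kappa-1}G(\omega)\dd s\le c_1-2n\int_0^{R^n}G''(\omega)\,q\,\omega_s\dd s .
\]
The choice $G(\omega)=1-\omega$ gives the first claim.
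For $G(\omega)=(1-4\omega)_+^3$ we have $G''\ge0$.
Where $\omega\in[\frac1{16},\frac18]$, we have $G''\ge48$ and $h\ge\frac1{32}\ge\vartheta$, and therefore $q\ge\lambda(s_0)/64$ by \eqref{h}.
Thus $\rho'\le c_1-\frac{3n}{32}\lambda(s_0)\le-1$.
\end{proof}

\subsection{A lower bound for $w_s$}
Since $f(\xi)/\xi$ decreases for large $\xi$, it is now a lower bound for $w_s$ which controls the nonlocal term.

\begin{lemma}\label{l:Q}
Let $t\in[0,\tmax)$, $s\le s_0$ and $b\in[\frac12,\frac34]$. Suppose that $\omega(s,t)<b$ and that $q\ge\Phi$ on $(0,s]$ at time $t$.
Then $Q(s,t)\le9nE\lambda(s)$.
If in addition $\omega\le\frac b2$ and $h<\vartheta$ at $(s,t)$, then $Q(s,t)\le\frac14$.
\end{lemma}
\begin{proof}
In this proof $\lambda$ and $\vartheta$ are evaluated at $s$.
We split $(0,s)$ into the sets $Z_1$, where $h\ge\vartheta$, and $Z_2$, where $h<\vartheta$.

Since $\lambda$ is nonincreasing, on $Z_1$ we have $U\ge k\defs M\nu/s$ with $\nu\defs\frac12h\lambda\in[\vartheta,\lambda]$.
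Hence $f(U)\le Uf(k)/k$ by \eqref{f}, and \eqref{c} and \eqref{h} give
\[
s^{\kappa-1}\int_{Z_1}f(U)\le2E\lambda^{2-\kappa}\int_0^b\Big(\frac{h\lambda}2\Big)^{\kappa-1}\dd\omega\le8nE\lambda .
\]
By \eqref{h}, $\int_{Z_2}U\le4\vartheta M$.
With $k\defs M\vartheta/s$ we have $f(U)\le f(k)(1+U/k)$, so that by \eqref{c} and \eqref{b}
\[
s^{\kappa-1}\int_{Z_2}f(U)\le5s^\kappa f(k)\le10E\lambda^2\vartheta^\kappa\le\frac14 .
\]
Under the additional assumptions $Z_1$ is empty.
\end{proof}

From now on $u_0$ is the function from Lemma~\ref{l:data}, and we assume for contradiction that $\tmax>T\defs\rho(0)$.
By Lemma~\ref{l:mom}, $\rho\le I<\frac14s_0^\kappa$ on $[0,T]$. As $s_0^\kappa(1-\omega(s_0,t))\le I(t)$, this gives
\begin{align}\label{out}
\omega(s_0,\cdot)>\frac34\quad\text{and}\quad\rho<\ure^{-8}\qquad\text{on }[0,T].
\end{align}
The mass kept in the shell is allowed to decrease. We let $b=b(t)$ solve\[
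b'=-\frac1{\rho\ln^2\rho},\qquad b(0)=\frac34 ,
\]
and, as long as $b\ge\frac12$, put $F\defs q-\Phi$, where $\Phi$ is evaluated at $\omega(s,t)$, $s$ and $b(t)$.

\begin{lemma}\label{l:F}
If $t_1\in(0,T]$ and $b(t_1)\ge\frac12$, then $F>0$ in $(0,s_0]\times[0,t_1]$.
\end{lemma}
\begin{proof}
We have $F>0$ at $t=0$, and $F=q>0$ where $\omega\ge b$, in particular at $s=s_0$.
As $s\searrow0$, $q/\omega\to1$ and $y\to-\infty$ uniformly in $t\in[0,t_1]$, so $F>0$ near $s=0$ as well.
If the claim fails, $F$ thus has a first zero $(s,t)$, at which $0<s<s_0$, $t>0$ and $0<\omega<b$.

Let $\varphi$ be one of the functions $\frac34h$ and $hy$, chosen so that $\varphi=\Phi$ at this point.
We regard $\varphi$ as a function of $(\omega,s,t)$, and a dot denotes $s\partial_s$ with $\omega$ and $t$ frozen.
Near $(s,t)$ and for times up to $t$ we have $q-\varphi\ge0$. At $(s,t)$, therefore, $q=\varphi$ and
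\[
Dq=\varphi\varphi_\omega+\dot\varphi,\qquad D^2q\ge\varphi_\omega Dq+\varphi^2\varphi_{\omega\omega}+2\varphi\dot\varphi_\omega+\ddot\varphi,\qquad q_t-\varphi_\omega\omega_t-\varphi_t\le0 .
\]
Applying $D$ to the first identity in \eqref{om} gives
\[
s^\kappa q_t=n^2(D^2q-Dq)+BDq+qDB-\kappa s^\kappa\omega_t .
\]
Combining these relations with \eqref{om}, and using $\kappa n^2=2n$, we arrive at
\begin{align}\label{touch}
0\ge{}&n^2\varphi\varphi_{\omega\omega}+2n(1-\varphi_\omega)+s^\kappa f(U)-Q-s^\kappa\frac{\varphi_t}\varphi\notag\\
&+2n^2\dot\varphi_\omega+\frac{n^2\ddot\varphi-n^2(1+\kappa)\dot\varphi+B\dot\varphi}\varphi .
\end{align}
We also note that
\[
|h_\omega|\le1,\qquad h_\omega^2\ge1-8h,\qquad h_{\omega\omega}\ge-4,\qquad h_t=\frac{\omega^2b'}{b^2}\le0 .
\]

Suppose that $\varphi=hy$, so that $y\ge\frac34$. Then $\varphi_\omega=h_\omega(y+A)$ and $-\varphi_t/\varphi\ge|h_t|/h$.
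Since $y,A\le\lambda$,
\[
\varphi\varphi_{\omega\omega}=y\big(Ah_\omega^2+hh_{\omega\omega}(y+A)\big)\ge Ay-16\lambda hy .
\]
Moreover, $\dot\varphi=hD\lambda\le0$, $\dot\varphi_\omega=h_\omega D\lambda$ and $\ddot\varphi=hD^2\lambda$.
By \eqref{a} and $B\le Q$, the second line of \eqref{touch} is at least $-1-Q$.
As $n\ge3$ and $y\ge\frac34$, we have $ny-2\ge\frac y3$, and hence $n^2Ay-2n(y+A)\ge\frac12Ay$.
Thus \eqref{touch} yields
\begin{align}\label{touch2}
0\ge\frac{Ay}2+2n-1-16n^2\lambda hy+s^\kappa f(U)-2Q+s^\kappa\frac{|h_t|}h .
\end{align}

\emph{Case 1: $h\ge\vartheta$.}
Then $y\ge\frac\lambda2$, so $\varphi=hy$ and $U=Mhy/s$ with $hy\in[\vartheta,\lambda]$. By \eqref{c},
\[
s^\kappa f(U)\ge\frac E2\lambda^{2-\kappa}(hy)^\kappa\ge16n^2\lambda hy .
\]
Now \eqref{touch2} and Lemma~\ref{l:Q} give $0\ge\frac14A\lambda-18nE\lambda$, which contradicts the choice of $A$.

\emph{Case 2: $h<\vartheta$.}
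By \eqref{b}, $16n^2\lambda^2h\le\frac14$. If $\varphi=hy$, then \eqref{touch2} implies
\begin{align}\label{touch3}
0\ge1-2Q+s^\kappa\frac{|h_t|}h .
\end{align}
If $\varphi=\frac34h$, then \eqref{touch3} follows directly from \eqref{touch}:
the second line vanishes, $n^2\varphi\varphi_{\omega\omega}\ge-\frac14$ and $2n(1-\varphi_\omega)\ge\frac32$.

For $\omega\le\frac b2$, Lemma~\ref{l:Q} gives $Q\le\frac14$, contradicting \eqref{touch3}.
For $\omega>\frac b2\ge\frac14$, the definition of $\rho$ shows that $\rho(t)\le s^\kappa$.
Since $z\mapsto z\ln^2z$ increases on $(0,\ure^{-2})$, we infer from \eqref{b} and Lemma~\ref{l:Q} that
\[
s^\kappa\frac{|h_t|}h\ge\frac{s^\kappa|b'|}{4\vartheta}\ge\frac1{4\vartheta(\ln s^\kappa)^2}\ge18nE\lambda\ge2Q .
\]
This contradicts \eqref{touch3} as well.
\end{proof}

\subsection{Conclusion. Proof of Theorem~\ref{th:ring}}
\begin{proof}[Proof of Theorem~\ref{th:ring}]
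Still assuming $\tmax>T=\rho(0)$, let $t_1\in(0,T]$ be maximal with $b(t_1)\ge\frac12$.
By Lemma~\ref{l:F}, \eqref{out} and Lemma~\ref{l:mom}, we have $\rho'\le-1$ on $(0,t_1)$. Consequently,
\[
\frac34-b(t_1)\le\int_0^{t_1}\frac{-\rho'}{\rho\ln^2\rho}\dd t\le\int_0^{\rho(0)}\frac{\dd z}{z\ln^2z}=\frac1{|\ln\rho(0)|}\le\frac18 .
\]
Thus $b(t_1)>\frac12$, which forces $t_1=T$.
But then $\rho(T)\le\rho(0)-T=0$, whereas $\rho$ is positive.
Hence $\tmax\le\rho(0)$, and the solution blows up by Lemma~\ref{l:loc}.
\end{proof}

\end{document}
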